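\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\def\d{{\rm d}}
\begin{document}
\title{Persistence Length and Casimir Attraction of Semiflexible Polymers
on Fluctuating Surfaces of Arbitrary Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A wormlike chain with bending modulus $\kappa_p$ and twist modulus $C$ is
bound to a surface with tension $\sigma$ and rigidity $\kappa$. We obtain
the leading thermal correction to its persistence length exactly, for all
values of the four moduli. At vanishing tension the persistence length
decreases by $(13\kappa_p+C)/48\pi\kappa$. This finite, cutoff-independent
shift replaces the logarithmic reduction predicted earlier. The surface
softens the chain at every tension if $C\le\kappa_p$, but a tense surface
stiffens a chain of sufficiently large $C$. We also obtain the attraction
between two parallel chains for all four moduli. At any nonzero tension it
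decays as the inverse seventh power of their distance.
\end{abstract}
\maketitle

A stiff filament attached to a fluid membrane, such as actin on a lipid
bilayer, suppresses some of the undulations of its support. The entropy that
is lost depends on the shape of the filament and on the positions of its
neighbors. Forces of this origin were first calculated for compact
inclusions \cite{GBP} and for rigid rods \cite{GGK}. They also act between
the segments of one chain \cite{Podgornik}, and should therefore change its
persistence length.

Golestanian \cite{Gol} addressed both effects for directed semiflexible
polymers. On a tensionless membrane he found that the persistence length
drops from its bare value $\ell_p^0$ to a value given by
$\ell_p[\ln(\ell_p/a)-1]\sim\ell_p^0$, where $a$ is a molecular length. For
a surface dominated by tension he obtained the estimate
$\ell_p\sim\ell_p^0$. He also showed that two close polymers bend toward
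each other, and fitted their attraction to a stretched exponential. Bitbol,
Sin Ronia and Fournier \cite{BRF} later showed that on a tensionless
membrane the attraction actually has a tail $R^{-3}$ in the separation $R$.
They computed the amplitudes for several kinds of perfectly rigid rod, and
left open the case in which both tension and rigidity matter; see
Ref.~\cite{Review} for a review. We know of no later calculation of the
persistence length.

At scales larger than $a$ the surface has the energy \cite{CH}
\begin{equation}
{\cal H}_S=\int\d S\left[\sigma+\frac{\kappa}{2}H^2\right], \label{HS}
\end{equation}
where $H$ is the sum of the principal curvatures. (The Gaussian curvature
contributes a constant.) We write $\xi=(\kappa/\sigma)^{1/2}$ and, following
Ref.~\cite{GGK}, call the limits $\xi\to\infty$ and $\xi\to0$ a
{\it membrane} and a {\it film}. The polymer is an inextensible curve on the
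surface, with arc length $s$. Let $\phi$ and $\theta$ be the azimuth and the
elevation of its tangent, and let $\gamma$ be the angle by which the surface
is rolled about that tangent. Its energy is
\begin{equation}
{\cal H}_P=\frac12\int\d s\left[\kappa_p\left(\dot\theta^2
+\dot\phi^2\cos^2\theta\right)
+C\left(\dot\gamma+\dot\phi\sin\theta\right)^2\right], \label{HP}
\end{equation}
where a dot denotes $\d/\d s$. The first term is the squared curvature in
space. The second is the squared twist of a filament that keeps one side in
contact with the surface. For $C=0$, Eq.~(\ref{HP}) is the rotationally
invariant form of the energy used in Ref.~\cite{Gol}. We set $k_B=1$ and
introduce the lengths $\lambda=\kappa_p/\kappa$, $\mu=C/\kappa$ and
$\lambda_F=(\kappa_p/\sigma)^{1/3}$.

We define the persistence length by the diffusion of the direction seen from
above, $\langle[\phi(s)-\phi(0)]^2\rangle\simeq s/\ell_p$. More precisely,
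$1/\ell_p$ is the long-wavelength limit of the power spectrum of $\dot\phi$,
taken order by order in $T$. On a rigid plane this gives
$\ell_p^0=\kappa_p/T$. Our main result is that on a fluctuating surface
\begin{equation}
\ell_p=\ell_p^0-\Delta+O(T),\qquad
\Delta=\frac1\pi\int_0^\infty\frac{\d p}{p^2}
\left[r_b\,U+w\,r_t\left(V+r_bZ\right)\right]. \label{Main}
\end{equation}
Here $w=p\xi/\sqrt{1+p^2\xi^2}$. The coefficients
\begin{equation}
r_b=\frac{\lambda p\,w^2}{2(1+w)+\lambda p\,w^2},\qquad
r_t=\frac{\mu p\,w}{2(1+w)+\mu p\,w} \label{rr}
\end{equation}
measure how strongly the polymer suppresses bending and twisting of the
surface at wave number $p$, and
\begin{eqnarray}
U&=&1-\tfrac18\,w^3(1+w)(5w^2-1),\nonumber\\
V&=&-1+\tfrac18\,w(1+w)(11-7w^2),\label{UVZ}\\
Z&=&\tfrac14\,(1-w)^2(2+w)^2.\nonumber
\end{eqnarray}
Equation (\ref{Main}) is the beginning of the usual expansion about a flat
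surface, which presumes small slopes. The coefficient $\Delta$ is exact in
all four moduli in the continuum limit $a\to0$. We do not calculate the
higher orders in $T$. For membranes and films,
\begin{equation}
\Delta_M=\frac{13\,\kappa_p+C}{48\pi\,\kappa},\qquad
\Delta_F=\frac{2}{3\sqrt3}\left(\frac{\kappa_p}{2\sigma}\right)^{1/3}.
\label{Limits}
\end{equation}
At every tension,
\begin{equation}
\Delta\le\frac{13\,\kappa_p+4C}{48\pi\,\kappa},
\qquad\mbox{and}\qquad \Delta>0\quad\mbox{if}\quad C\le\kappa_p .
\label{Bounds}
\end{equation}
An ordinary filament is thus softened, but only by a fraction of order
$T/\kappa$, with no logarithm. For $\ell_p^0=17\,\mu$m, $\kappa=25\,T$ and
$C=0$, the shift is at most $60$~nm. The relation of Ref.~\cite{Gol}, taken
at face value with $a=5$~nm, would give $\ell_p\approx3\,\mu$m. Nor is
softening universal. When $C\to\infty$ with the other moduli fixed and
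nonzero,
\begin{equation}
\Delta=-\frac{\xi}{2\pi}\ln\frac{C}{\kappa\xi}+O(1), \label{Stiff}
\end{equation}
so that the fluctuations make the polymer {\it stiffer}.

For two polymers of length $L\gg R$ whose projections are held straight and
parallel, the interaction free energy $F(R)$ is given for all moduli by
Eq.~(\ref{Pair}) below. It is always negative, and as $R\to\infty$
\begin{equation}
\frac{F}{LT}\simeq-\frac{45\,(\kappa_p+C)^2}{64\pi\,\sigma^2R^7}
\quad(\sigma>0),\qquad
\frac{F}{LT}\simeq-\frac{7\lambda^2+6\lambda\mu+\mu^2}{128\pi R^3}
\quad(\sigma=0). \label{Tails}
\end{equation}
The case $\sigma=C=0$ is the result of Ref.~\cite{BRF}. For $C=0$ and
$R\to0$ we find
\begin{equation}
\frac{F_F}{LT}\simeq-\frac{\pi}{24R}+\frac{1}{(2\lambda_F^3R)^{1/4}},\qquad
\frac{F_M}{LT}\simeq-\frac{A_M}{2\pi R}
+\frac{2}{\sqrt3\,(\lambda R^2)^{1/3}} \label{Short}
\end{equation}
on films and membranes. The first terms, with $A_M\approx2.905$, are known
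\cite{Gol,BRF}. The relative corrections scale as $R^{3/4}$ and $R^{1/3}$,
and these exact exponents replace the fitted values $0.679$ and $0.397$ of
Ref.~\cite{Gol}.

To derive these results we describe the surface by its height $h({\bf r})$
and the polymer by $\phi(s)$. Once one end is fixed, these two functions
determine the configuration, through
$\dot{\bf r}={\bf t}\cos\theta$ and $\tan\theta={\bf t}\cdot\nabla h$, with
${\bf t}=(\cos\phi,\sin\phi)$. Let $k=\dot\phi$ and
${\bf n}=(-\sin\phi,\cos\phi)$. Up to terms of order $h^3$ we have
$\theta=\dot h$ and $\gamma={\bf n}\cdot\nabla h$, both evaluated on the
plane curve of curvature $k(s)$. The total energy is therefore
$\frac12\kappa_p\int k^2\d s+{\cal H}_2+O(h^4)$, where
\begin{equation}
{\cal H}_2=\frac12\int\d^2r\left[\sigma(\nabla h)^2
+\kappa(\nabla^2h)^2\right]
+\frac12\int\d s\left[\kappa_p\left(\ddot h^2-k^2\dot h^2\right)
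+C\left(\dot\gamma+k\dot h\right)^2\right]. \label{H2}
\end{equation}
We integrate over $h$ at fixed $k(s)$, as in the method of Li and Kardar
\cite{LiK}. This includes the out-of-plane motion of the polymer. Since
$h=O(T^{1/2})$, the quartic terms contribute $O(T)$ to the logarithm of the
Boltzmann weight. So does any Jacobian in the measure, because it is
independent of $T$, even in $h$, and constant at $h=0$. The weight of $k(s)$
is then
\begin{equation}
\exp\left\{-\frac{\ell_p^0}{2}\int k^2\,\d s-W[k]+O(T)\right\},\qquad
W=\frac12\ln\det(1+{\bf J}{\bf G}). \label{W}
\end{equation}
Here ${\bf J}$ is the quadratic form in the line integral of
Eq.~(\ref{H2}), and $T{\bf G}$ is the covariance of $(h,\gamma)$ along the
curve on the free surface. By reflection symmetry $W$ is even in $k$. Apart
from a constant per unit length,
\begin{equation}
W=\frac12\int\frac{\d q}{2\pi}\,\Pi(q)\,|k(q)|^2+O(k^4).
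\end{equation}
Since $k^2=O(T)$, the power spectrum of $k$ is
$[\ell_p^0+\Pi(q)+O(T)]^{-1}$. Hence $\Delta=-\Pi(0)$.

We first take $\sigma>0$. Write the Green function of
$\kappa\nabla^4-\sigma\nabla^2$ as ${\cal G}(x)$, with $x=r^2/2$. Along a
straight line, at separation $u$, the covariances of $h$ and of $\gamma$ are
${\cal G}(u^2/2)$ and $-{\cal G}'(u^2/2)$ in units of $T$. Their Fourier
transforms in $u$ are
\begin{equation}
g(p)=\frac{1}{2\sigma}\left(\frac1{|p|}-\frac1\omega\right),\qquad
c(p)=\frac{\omega-|p|}{2\sigma},\qquad \omega=\sqrt{p^2+\xi^{-2}} .
\label{gc}
\end{equation}
For $p>0$ we have $w=p/\omega$, and
\begin{eqnarray}
&&p^4g=\frac{p\,w^2}{2\kappa(1+w)},\qquad c=\frac{p^2g}{w},\qquad
c''=w(1+w)\,g,\nonumber\\
&&p\,c'''=-3w^3(1+w)\,g,\qquad p^2c''''=3w^3(1+w)(5w^2-1)\,g .\label{Id}
\end{eqnarray}
In particular, $r_b=\kappa_pp^4g/(1+\kappa_pp^4g)$ and
$r_t=Cp^2c/(1+Cp^2c)$.

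As is customary in the renormalization of membrane rigidity \cite{PL}, we
extract the modulus from a slowly curved background. The curvature can in
fact be taken constant. Indeed, the polymer couples to
$\ddot h=t_it_j\partial_i\partial_jh+k\gamma$, to
$\dot\gamma+k\dot h=t_in_j\partial_i\partial_jh$, and to $k\dot h$. The
covariances of these quantities at contour distance $u$ depend only on the
curvature between the two points. As ${\cal G}$ is logarithmic at large
distance, their terms of order $k^n$ are $O(u^{n-4})$, uniformly in the wave
number $q$ of $k$. For $n\le2$ this is integrable. The limit $q\to0$ may
therefore be taken under the integrals, which amounts to setting $k$
constant and expanding in $k$ at fixed $u$.

For constant $k$ the twist is $\dot\eta$, with $\eta=\gamma+kh$. In the
variables $(h,\eta)$,
\begin{equation}
{\bf J}={\rm diag}\left(\kappa_p(p^4-k^2p^2),\;Cp^2\right). \label{J}
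\end{equation}
Two points on the arc have $x=(1-\cos ku)/k^2$. Their chord
${\bf r}={\bf r}_1-{\bf r}_2$ and their normals satisfy
${\bf r}\cdot{\bf n}_1=-{\bf r}\cdot{\bf n}_2=-kx$ and
${\bf n}_1\cdot{\bf n}_2=1-k^2x$. Differentiating ${\cal G}$ along the
normals gives $G_{h\gamma}=-kx{\cal G}'$ and
$G_{\gamma\gamma}=-(1-k^2x){\cal G}'+k^2x^2{\cal G}''$, and therefore
\begin{equation}
G_{hh}={\cal G},\qquad G_{h\eta}=k({\cal G}-x{\cal G}'),\qquad
G_{\eta\eta}=-{\cal G}'+k^2({\cal G}-x{\cal G}'+x^2{\cal G}''). \label{Arc}
\end{equation}
We now insert $x=u^2/2-k^2u^4/24+\ldots$ At $x=u^2/2$, the transforms of
$u^2{\cal G}'$, $u^4{\cal G}'$ and $u^4{\cal G}''$ are $c''$, $-c''''$ and
$-(pc)'''$, respectively. To order $k^2$, using Eq.~(\ref{Id}),
\begin{eqnarray}
G_{hh}(p)&=&g+\frac{k^2}{24}\,c''''=g+\frac{k^2}{p^2}(1-U)\,g,\nonumber\\
G_{h\eta}(p)&=&k\left(g-\frac{c''}{2}\right)=k\sqrt Z\,g,\label{Gp}\\
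G_{\eta\eta}(p)&=&c+k^2\left[g-\frac{c''}{2}-\frac{7}{24}(pc)'''\right]
=c-k^2V g.\nonumber
\end{eqnarray}
The cusp of $c$ produces delta functions at $p=0$, which are annihilated by
the powers of $p$ in ${\bf J}$. To the same order,
\begin{equation}
\det(1+{\bf J}{\bf G})=\left(1+\kappa_pp^4g-k^2\kappa_pp^2gU\right)
\left(1+Cp^2c-k^2Cp^2gV\right)-k^2\kappa_pC\,p^6g^2Z .
\end{equation}
Because $g/c=w/p^2$, the coefficient of $k^2$ in the logarithm of this
expression is $-[r_bU+wr_t(V+r_bZ)]/p^2$. Its integral over $\d p/2\pi$ is
$\Pi(0)$. The integrand is $O(p)$ at small $p$ and $O(p^{-4})$ at large $p$,
so no cutoff is needed. This establishes Eq.~(\ref{Main}).

The bounds and limits follow from three properties of the polynomials. For
$0<w<1$,
\begin{equation}
U>0,\qquad U+V=\tfrac18w(1+w)(1-w^2)(11+5w^2),\qquad
V+Z=\tfrac18w(1-w^2)(3+5w). \label{Poly}
\end{equation}
If $C\le\kappa_p$, then $wr_t=Cp^4g/(1+Cp^4g/w)<r_b$. The bracket in
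Eq.~(\ref{Main}) then exceeds $wr_t(U+V)\ge0$, so $\Delta>0$. Next, for any
$\sigma$, changing variables from $p$ to $w$ gives
\begin{equation}
p^2g\,\d p=\frac{\d\nu}{2\kappa},\qquad
\d\nu=\frac{w\,\d w}{(1+w)(1-w^2)} .
\end{equation}
We have $V\d\nu=[\frac78w^2-\frac12+\frac12(1+w)^{-2}]\,\d w$ and
$(U+V)\,\d\nu=\frac18w^2(11+5w^2)\,\d w$, while
$(V+Z)\,\d\nu\le\frac12w^2\d w$. Thus
\begin{equation}
\int U\d\nu=\frac{13}{24},\qquad\int V\d\nu=\frac1{24},\qquad
\int(V+Z)\,\d\nu\le\frac16 . \label{Mom}
\end{equation}
Since $r_b\le\min(1,\kappa_pp^4g)$ and $wr_t\le Cp^4g$, the bracket in
Eq.~(\ref{Main}) is at most $p^4g\,[\kappa_pU+C(V+Z)]$. This gives the upper
bound in Eq.~(\ref{Bounds}).

When $\xi\to\infty$ at fixed $w$, we have $p\to0$, and the bracket divided
by $p^4g$ tends to $\kappa_pU+CV$. It is dominated by
$\kappa_pU+C(|V|+Z)$, which is integrable against $\d\nu$, so
Eq.~(\ref{Mom}) yields $\Delta_M$. When $\xi\to0$ at fixed $\sigma$, the
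bounds $w\le\min(1,p\xi)$ and $r_t\le\min(1,Cp^2/2\sigma\xi)$ show that the
twist terms vanish as $\xi\ln\xi$. In the remaining term $U\to1$, and $r_b$
increases to $\lambda_F^3p^3/(2+\lambda_F^3p^3)$. With
$\int_0^\infty y\,\d y/(1+y^3)=2\pi/3\sqrt3$ we obtain $\Delta_F$. Finally,
when $C\to\infty$, $r_t$ is close to one above
$p_C=(2\kappa/C\xi)^{1/2}$ and falls as $(p/p_C)^2$ below it. For
$p\xi\ll1$ we have $wV/p^2=-\xi/p+O(\xi^2)$. The range
$p_C<p<1/\xi$ gives the logarithm of Eq.~(\ref{Stiff}), and all other
contributions stay bounded.

The value of $\Delta_M$ can be checked at exactly zero tension, without
expanding in $k$, by evaluating $W$ on a full circle. Now $p=jk$ with
integer $j$, and ${\cal G}=x\ln x/8\pi\kappa$. (Terms in ${\cal G}$ that
are constant or linear in $x$ describe rigid motions and drop out.)
Equation (\ref{Arc}) gives $G_{\eta\eta}=-{\cal G}'$ and
$G_{h\eta}=-kx/8\pi\kappa$. The latter contains only the modes $|j|\le1$,
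for which the bending entry $\kappa_pk^4j^2(j^2-1)$ of ${\bf J}$ vanishes.
The Fourier coefficients of $\ln x$ are $-1/|j|$, so that
\begin{equation}
G_{hh}=\frac{1}{4\kappa k^3|j|(j^2-1)}\quad(|j|\ge2),\qquad
G_{\eta\eta}=\frac{1}{4\kappa k|j|}\quad(|j|\ge1).
\end{equation}
Hence $W=\sum_{j\ge2}\ln(1+\lambda kj/4)+\sum_{j\ge1}\ln(1+\mu kj/4)$. We
keep the modes $|j|\le N$, and subtract the value for the same length of
straight polymer with the same number of modes, $|p|<(N+\frac12)k$. As
$N\to\infty$, Stirling's formula gives
\begin{equation}
W_{\rm ring}=-\ln\left(1+\frac{\lambda k}{4}\right)
-B\left(\frac{4}{\lambda k}\right)-B\left(\frac{4}{\mu k}\right),
\label{Ring}
\end{equation}
where $B(y)=\ln\Gamma(y+1)-(y+\frac12)\ln y+y-\frac12\ln2\pi$ is Binet's
function. For large $y$ it behaves as $1/12y$. A large ring therefore has
$W_{\rm ring}\simeq-(13\lambda+\mu)k/48$, which equals
$-\frac12\Delta_Mk^2$ times the circumference. The number $13$ arises as
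$12+1$: the first part comes from the free tilt of the ring, and the second
from the discreteness of its modes.

To compare with Ref.~\cite{Gol} we need $\Pi(q)$ at all $q$, for $C=0$. Let
$\phi=\sqrt2\,\phi_0\cos qs$. To second order in $\phi_0$, the squared chord
is $u^2$ times one minus the variance of $\phi$ between its ends. Averaged
along the polymer, this gives
$x=u^2/2-\frac12\phi_0^2[u^2-2(1-\cos qu)/q^2]$. The resulting change of
$G_{hh}(p)$ is
\begin{equation}
\frac{\phi_0^2}{2q^2}\left[c(p+q)+c(p-q)-2c(p)-q^2c''(p)\right]
=\frac{q^2\phi_0^2}{24}\,(\rho_q*c'''')(p). \label{Shift}
\end{equation}
The second form is Taylor's formula, with the probability density
$\rho_q(y)=2(q-|y|)^3/q^4$ on $|y|<q$. The mean of $k^2$ is $q^2\phi_0^2$,
so
\begin{equation}
\Pi(q)=\kappa_p\int\frac{\d p}{2\pi}\,(1-r_b)\,E_q(p),\qquad
E_q=\frac{p^4}{24}\,\rho_q*c''''-p^2g . \label{Piq}
\end{equation}
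The four derivatives can be moved onto $p^4(1-r_b)$, whose fourth derivative
is integrable, while $c$ is bounded. Thus $\Pi$ is bounded in $q$, and at
low temperature no mode of a single polymer is unstable. On a film,
Eq.~(\ref{Piq}) becomes
\begin{equation}
\Pi_F(q)=-\Delta_F-\frac{1}{\pi q^4}\int_0^q\d p\;p\,(q-p)\,r_b(p).
\end{equation}
For a line that pins the surface, $r_b=1$, the last term is $-1/6\pi q$.
Multiplied by $q^4$ to convert curvature to displacement, it is precisely
the term $-q^3/6\pi$ found in Ref.~\cite{Gol}.

On a membrane, $c\simeq p^2g\simeq1/4\kappa|p|$ for $|p|\gg1/\xi$. As
$\xi\to\infty$ at fixed $q$, the regions $p\approx\pm q$ and $p\approx0$ in
Eq.~(\ref{Piq}) contribute, respectively, the two terms of
\begin{equation}
\Pi(q)\simeq\frac{\lambda}{4\pi}\left\{[1-r_b(q)]-1\right\}\ln(q\xi).
\label{Log}
\end{equation}
For $q\lambda\gg1$ the first term is $\ln(q\xi)/\pi q$. This has the
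prefactor of the logarithm in Ref.~\cite{Gol}, although we find it with the
opposite sign and with an infrared cutoff. At the scale of the persistence
length, however, $q\lambda\sim T/\kappa\ll1$, and the two terms cancel. The
pinned-line kernel does not apply there. Terms quadratic in both the
in-plane and the out-of-plane displacements, which Ref.~\cite{Gol} omits,
contribute at the same order in $T$.

The value $\Delta_M$ does not require wavelengths longer than $\xi$. Four
integrations by parts give
$\int(E_q-E_0)\,\d p=\int(\rho_q*c-c)\,\d p=0$. The part of
Eq.~(\ref{Piq}) without $r_b$ is therefore $-13\lambda/48\pi$ for every $q$
and $\xi$. In the other part, $r_b\le\lambda|p|/4$. For $q\xi\gg1$ we have
$E_q=O(q^2/\kappa|p|^3)$ when $|p|>2q$, and by Eq.~(\ref{Shift}) the
integral of $|pE_q|$ over $|p|<2q$ is $O(\kappa^{-1}q\ln q\xi)$.
Consequently
\begin{equation}
\Pi(q)=-\frac{13\lambda}{48\pi}+O\left(\lambda^2q\ln q\xi\right),\qquad
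1/\xi\ll q\ll1/\lambda .
\end{equation}

We turn to two polymers with straight, parallel projections. The covariance
of their heights is $g_R=({\rm e}^{-pR}/p-{\rm e}^{-\omega R}/\omega)/2\sigma$,
and derivatives with respect to $R$ give the covariances that involve
$\gamma$. We reverse the sign of $\gamma$ on the first polymer, and divide
the determinant in Eq.~(\ref{W}) by its value at $R=\infty$. This leaves
\begin{equation}
\frac{F}{LT}=\int_0^\infty\frac{\d p}{2\pi}
\ln\det\left[1-({\bf D}{\bf \Gamma})^2\right],\quad
{\bf D}=\begin{pmatrix}r_b/g&0\\0&r_t/c\end{pmatrix},\quad
{\bf \Gamma}=\begin{pmatrix}g_R&\partial_Rg_R\\
\partial_Rg_R&\partial_R^2g_R\end{pmatrix}, \label{Pair}
\end{equation}
which has the scattering form used for disks in Ref.~\cite{Lin}. The
eigenvalues of ${\bf D}{\bf \Gamma}$ are those of the symmetric matrix
${\bf D}^{1/2}{\bf \Gamma}{\bf D}^{1/2}$. They lie in $(-1,1)$, because the
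joint covariance of the two lines is positive. Hence $F<0$.

For large $R$ we put $z=pR$. The matrix ${\bf D}$ is bounded by
${\rm diag}(\kappa_pp^4,Cp^2)$ and approaches it at fixed $z$. The
eigenvalues are then uniformly small and decay exponentially in $z$, so the
logarithm can be replaced by $-{\rm tr}({\bf D}{\bf \Gamma})^2$. For
$\sigma>0$ the terms in ${\rm e}^{-\omega R}$ are negligible and
${\bf \Gamma}$ has rank one. The remaining eigenvalue is
$(\kappa_p+C)p^3{\rm e}^{-z}/2\sigma$, and
$\int_0^\infty z^6{\rm e}^{-2z}\d z=45/8$ gives the first law in
Eq.~(\ref{Tails}). Its exponent is what one expects from the $R^{-8}$
attraction of freely tilting particles on a film \cite{Yolcu,Lin}. For
$\sigma=0$ we have $g_R=(1+z){\rm e}^{-z}/4\kappa p^3$, and
\begin{equation}
{\rm tr}({\bf D}{\bf \Gamma})^2={\rm e}^{-2z}
\left[r_b^2(1+z)^2+2r_br_tz^2+r_t^2(1-z)^2\right].
\end{equation}
Here $r_b\simeq\lambda p/4$ and $r_t\simeq\mu p/4$. The integrals of
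$z^2{\rm e}^{-2z}$ times $(1+z)^2$, $2z^2$ and $(1-z)^2$ are $7/4$, $3/2$
and $1/4$, which gives the second law.

For small $R$ and $C=0$, let $f=g_R/g$. This equals ${\rm e}^{-z}$ on a film
and $(1+z){\rm e}^{-z}$ on a membrane. Subtracting the rigid-rod value
$F_\infty$, for which $r_b=1$, we have
\begin{equation}
\frac{F-F_\infty}{LT}=\int_0^\infty\frac{\d p}{2\pi}
\ln\left[1+(1-r_b^2)\frac{f^2}{1-f^2}\right].
\end{equation}
As $R\to0$ at fixed $p/p_*$, the second term in the bracket tends to
$(p_*/p)^n$. On a film $n=4$ and $p_*^4=2/\lambda_F^3R$, while on a membrane
$n=3$ and $p_*^3=8/\lambda R^2$. The term is bounded by a constant times
this limit, since $1-r_b^2\le2/\kappa_pp^4g$ and $f^2/(1-f^2)$ is at most a
constant times $1/z$ or $1/z^2$, respectively. By dominated convergence the
integral is asymptotic to $p_*/[2\sin(\pi/n)]$, which is Eq.~(\ref{Short}).
The bending instability of a close pair \cite{Gol,BRF} rests on the leading
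$1/R$ term and is unchanged.

To conclude, the leading effect of a fluctuating surface on the persistence
length of a bound polymer is a finite shift, determined by the four elastic
moduli through Eq.~(\ref{Main}). The polymer is softened when
$C\le\kappa_p$, and is stiffened when a large twist modulus is combined with
tension. These statements refer to the projected direction as a function of
contour length. If distances are also measured in projection, $\ell_p$ is
multiplied by the geometrical factor $1-\langle\theta^2\rangle/2$. For a
pair of polymers, finite stiffness weakens the Casimir attraction, but
leaves it a power law at every tension.

\end{document}
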